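\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Khat}{\widehat{\mathcal K}}
\newcommand{\DD}{\texttt{DD}}
\newcommand{\SCOMP}{\texttt{SCOMP}}
\newcommand{\PSCOMP}{\texttt{PSCOMP}}
\newcommand{\DSCOMP}{\texttt{DSCOMP}}
\newcommand{\GREEDY}{\texttt{GREEDY}}
\newcommand{\SPIV}{\texttt{SPIV}}

\begin{document}

\title{Greedy group testing algorithms: designs and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study noiseless nonadaptive group testing with $N$ items and $K=N^{1-\beta+o(1)}$ defectives. The \SCOMP\ algorithm of Aldridge, Baldassini and Johnson is essentially the greedy heuristic for set cover. It does well in simulations, but on the standard constant-weight design its rate is known to be that of \DD, which is at most $\ln 2$. We show that this limit comes from the design. When the column weights are suitably unequal, the unmodified \SCOMP\ algorithm attains the counting bound: it has rate $1$ for exact recovery when $K\to\infty$ and $K=N^{o(1)}$, and rate $1$ for partial recovery in every sparsity regime. If the tests are given geometrically decreasing weights and redundant items are discarded at the end, one greedy pass attains the nonadaptive capacity for exact recovery at every $\beta\in(0,1]$. None of these decoders needs to know $K$.
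\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General introduction}

In group testing \cite{dorfman}, we look for $K$ defective items among $N$ by testing pools of items. A test is positive exactly when its pool contains a defective. In the nonadaptive problem all pools are fixed beforehand. The efficiency of a scheme with $T$ tests is measured by its rate $\log_2\binom NK/T$, which a counting argument bounds by $1$.

Decoding is a set cover problem. Items in negative tests can be discarded, and we then want a small set of the remaining items that meets every positive test. The obvious heuristic is to keep choosing the item that explains the most positive tests not yet explained. Aldridge, Baldassini and Johnson \cite{ABJ} proposed this under the name \SCOMP. Their simulations placed it close to the optimal decoder, and they left its analysis open.

The analysis that followed was negative. On the design in which all items join nearly the same number of tests, \SCOMP\ has the same rate as the much cruder \DD\ algorithm \cite{CGHL1}. This rate is at most $\ln2\approx0.693$. The optimal rate was later reached in polynomial time by a decoder built for one particular spatially coupled design \cite{CGHL2}.

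We show that greedy decoding can reach the optimal rate after all. The main idea is to put some items in many tests and others in few. The greedy rule then finds the heavy defectives first. Each one found reduces the number of unexplained tests, so the next needs fewer tests to stand out. With the right distribution of weights, this process extracts a full bit from every test.

\subsection{Paper outline}

Section \ref{sec:defs} defines rates and our designs. Section \ref{sec:algs} describes three algorithms:
\begin{description}
\item[\SCOMP,] exactly as in \cite{ABJ};
\item[Pruned \SCOMP] (\PSCOMP), which finishes by discarding redundant items;
\item[Discounted \SCOMP] (\DSCOMP), which also counts later tests for less than earlier ones.
\end{description}

Section \ref{sec:rates} states the results. First, \SCOMP\ attains rate $1$ for partial recovery at every sparsity, and for exact recovery in the sparsest regime. Second, \PSCOMP\ beats \DD\ in every regime where \DD\ is not already optimal, and always attains at least $87\%$ of capacity. Third, \DSCOMP\ attains capacity in every regime.

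All three results follow from one theorem about the greedy rule, which we prove in Appendix \ref{ap:error}. The designs are constructed in Appendix \ref{ap:rates}.

\subsection{Previous work}

We refer to \cite{AJS} for a survey, and write $K=N^{1-\beta}$ as in \cite{ABJ}.

\SCOMP\ succeeds whenever \DD\ does \cite{A17}. With near-constant column weights, Johnson, Aldridge and Scarlett \cite{JAS} showed that \DD\ achieves rate
\begin{equation}\label{eq:dd}
R_{\DD}(\beta)=\ln 2\cdot\min\Big\{1,\frac{\beta}{1-\beta}\Big\}.
\end{equation}
Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL1} proved that, for $0<\beta<1$, \SCOMP\ fails on that design at any higher rate. We know of no earlier proof that \SCOMP\ exceeds rate $\ln2$ on any design. Franco-Vivo \cite{FV} has recently proposed another weighted variant of \SCOMP.

Scarlett and Cevher showed that rate $1$ is achievable for partial recovery by exhaustive search \cite{SC1}, and that rate $\ln 2$ is achievable by decoding each item separately \cite{SC2}. There is evidence that efficient algorithms cannot reach the optimal rate on the usual homogeneous designs \cite{CGHWZ}.

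The nonadaptive capacity was determined in \cite{CGHL2} to be
\begin{equation}\label{eq:cap}
C(\beta)=\min\Big\{1,\ \ln2\cdot\frac{\beta}{1-\beta}\Big\}.
\end{equation}
The algorithm \SPIV\ of that paper attains it in polynomial time. It decodes a seed using extra tests, then thresholds likelihood scores compartment by compartment, and finally runs a clean-up phase. Thus neither \eqref{eq:cap} nor its achievability in polynomial time is new here. Our contribution is that the greedy rule suffices.

Our two designs borrow ideas from elsewhere. The design for \SCOMP\ is an analogue of power allocation for sparse superposition codes \cite{JB}, and of irregular degree sequences for erasure codes \cite{LMSS}. It uses no spatial coupling. The design for \DSCOMP\ is spatially coupled as in \cite{CGHL2}, and the integral \eqref{eq:int} below corresponds to the entropy calculation behind \SPIV. We choose the coupling so that the likelihood weights reduce to a single fixed weight for each test.

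\section{Definitions and notations}\label{sec:defs}

We write $\K$ for the defective set, $X_i$ for the set of tests containing item $i$, and $L=\ln N$. In \emph{sparsity regime} $\beta\in(0,1)$ we take $K=\lceil N^{1-\beta}\rceil$. In regime $\beta=1$ we take any $K\to\infty$ with $K=N^{o(1)}$, and we set $C(1)=1$. In all cases
\begin{equation}\label{eq:binom}
\log_2\binom NK\sim\frac{\beta KL}{\ln2}.
\end{equation}
An event holds \emph{with high probability} if its probability tends to $1$ as $N\to\infty$.

\begin{definition}
An algorithm with output $\Khat$ \emph{achieves rate} $R$ in regime $\beta$ if there are test designs with $\liminf\log_2\binom NK/T\ge R$ for which $\Khat=\K$ with high probability. Here $\K$ is a uniformly random set of size $K$. We write $R^*_{\mathtt A}(\beta)$ for the supremum of the rates achieved by algorithm $\mathtt A$. For \emph{partial recovery} we ask only that $|\Khat\,\triangle\,\K|=o(K)$ with high probability.
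\end{definition}

Partial recovery is also impossible above rate $1$. Indeed, there are at most $2^T$ outputs, and each is within distance $o(K)$ of only $N^{o(K)}$ sets.

\begin{definition}\label{def:layered}
A \emph{profile} consists of finitely many \emph{blocks} $a$ and \emph{layers} $j=1,\dots,J$, together with constants $\tau_a>0$, $\pi_j>0$ and $\omega_{ja}\ge0$. We require $\sum_j\pi_j=1$ and $\omega_j:=\sum_a\omega_{ja}>0$.

In the associated \emph{layered design}, block $a$ consists of $T_a=\lceil\tau_aKL\rceil$ tests. Independently of all other items, item $i$ is given a layer $j(i)$ with distribution $\pi$. For each block $a$ it then makes $\lceil\omega_{j(i)a}L\rceil$ independent uniform draws from that block, and joins the tests drawn.

The \emph{load} of layer $j$ on block $a$ is $\nu_{ja}=\pi_j\omega_{ja}/\tau_a$.
\end{definition}

The load is asymptotically the mean number of defectives from layer $j$ in a test of block $a$. Since the columns are independent and identically distributed, we may treat $\K$ as fixed. By \eqref{eq:binom}, the rate of a layered design tends to $\beta/(\ln2\sum_a\tau_a)$.

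\section{Algorithms}\label{sec:algs}

An item is a \emph{possible defective} if it is in no negative test. A positive test is \emph{unexplained} by $\Khat$ if it contains no member of $\Khat$. A set of possible defectives is \emph{satisfying} if it leaves no test unexplained.

\subsection{The greedy rule -- \GREEDY\ algorithm}

Give each test $t$ a weight $g_t>0$. The \emph{score} of item $i$ on a set $E$ of tests is
\[ \sigma_i(E)=\sum_{t\in E\cap X_i}g_t. \]
The algorithm \GREEDY\ starts from $\Khat=\emptyset$ and repeats the following step until $\Khat$ is satisfying: with $E$ the set of unexplained tests, add to $\Khat$ the possible defective of largest score $\sigma_i(E)$. Ties are broken by any fixed ordering of the items. When $g\equiv1$ this is the classical heuristic for set cover \cite{chvatal}.

\subsection{The \SCOMP\ algorithm}

The \DD\ algorithm outputs each item that is the only possible defective in some positive test. The \SCOMP\ algorithm \cite{ABJ} is \GREEDY\ with $g\equiv1$, started from the output of \DD\ instead of from the empty set.

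\subsection{Pruning and discounting -- \PSCOMP\ and \DSCOMP\ algorithms}

To \emph{prune} a satisfying set, go through its members in any order and discard each one whose removal leaves a satisfying set. The \PSCOMP\ algorithm is \SCOMP\ followed by pruning.

The \DSCOMP\ algorithm has two parameters, a number $\gamma>1$ and an integer $B$. It splits the tests into $B$ consecutive blocks of equal size and gives weight $\gamma^{-a}$ to the tests of the $a$th block. It then runs \GREEDY\ and prunes the result.

None of these algorithms is told $K$ or the layers of the items. On a layered design, each runs in time $O(N\log^2N)$ using a priority queue.

\section{Bounds on rates}\label{sec:rates}

For $1/2\le z<1$ and $0<v\le\infty$, define
\[
\psi(z)=\frac{-\log_2(1-z)}{2z},\qquad
\Psi(v)=\int_{1/2}^1\min\{v,\psi(z)\}\,\frac{dz}{z}.
\]
The function $\psi$ increases from $1$ to $\infty$. If $h$ is the binary entropy in bits, then $\psi(z)/z$ is the derivative of $-h(z)/(2z)$. Hence
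\begin{equation}\label{eq:int}
\Psi(\infty)=\int_{1/2}^1\psi(z)\,\frac{dz}z=1 .
\end{equation}
For $v\le1$ we have $\Psi(v)=v\ln2$. For $v\geq 1$, with $z$ defined by $\psi(z)=v$,
\[ \Psi(v)=1-\frac{h(z)}{2z}+v\ln\frac1z , \]
which is $1-O(4^{-v})$ as $v\to\infty$.

Our first result concerns the original algorithm.

\begin{theorem}\label{thm:scomp}
\mbox{}
\begin{enumerate}
\item For every $\beta\in(0,1]$, \SCOMP\ achieves every rate below $1$ for partial recovery.
\item For every $\beta\in(1/2,1]$,
\[ R^*_{\SCOMP}(\beta)\ge\beta\,\Psi\Big(\frac1{1-\beta}\Big). \]
In particular, $R^*_{\SCOMP}(1)=1$.
\end{enumerate}
\end{theorem}

The bound in part 2 exceeds $\ln2$ for $\beta\ge0.7$. The factor $\beta$ is the price of never choosing a nondefective item, and pruning removes it.

\begin{theorem}\label{thm:pscomp}
For every $\beta\in(1/2,1]$,
\[ R^*_{\PSCOMP}(\beta)\ge\Psi\Big(\frac\beta{1-\beta}\Big). \]
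\end{theorem}

For $\beta\le1/2$, both \SCOMP\ and \PSCOMP\ already attain capacity, by \eqref{eq:dd} and \eqref{eq:cap}. For $\beta>1/2$, Theorem \ref{thm:pscomp} is strictly better than \eqref{eq:dd}. Since $\Psi$ is increasing and concave, the ratio of this bound to $C(\beta)$ is least when $\beta/(1-\beta)=1/\ln2$, where it exceeds $0.87$. Discounting closes the remaining gap.

\begin{theorem}\label{thm:dscomp}
For every $\epsilon>0$ there are parameters $\gamma$ and $B$ with which \DSCOMP\ achieves rate $(1-\epsilon)C(\beta)$ in every regime $\beta\in(0,1]$. Moreover, the design for $K$ defectives succeeds with high probability for any fixed defective set of size at most $K$.
\end{theorem}

The designs depend on $\beta$, but the decoder does not. Table \ref{tab} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
$\beta$ & $0.6$ & $2/3$ & $0.75$ & $0.8$ & $0.9$ & $1$\\ \hline
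\DD, from \eqref{eq:dd} & 0.693 & 0.693 & 0.693 & 0.693 & 0.693 & 0.693\\
\SCOMP & 0.693 & 0.693 & 0.747 & 0.799 & 0.899 & 1\\
\PSCOMP & 0.882 & 0.948 & 0.988 & 0.997 & 0.999 & 1\\
\DSCOMP, as $\epsilon\to0$ & 1&1&1&1&1&1
\end{tabular}
\caption{Lower bounds on the rates for exact recovery. The row for \SCOMP\ shows the better of \eqref{eq:dd} and Theorem \ref{thm:scomp}.}\label{tab}
\end{table}

Here is an informal account of where $\psi$ comes from. Suppose that half the tests are negative, and that the defectives not yet found miss a given test with probability $z$. Then a fraction $1/(2z)$ of the tests contain no item found so far. Of these, a fraction $1-z$ are positive.

A remaining defective of weight $w$ therefore has score about $w/(2z)$. A nondefective of any weight can reach score $\ell$ only by drawing $\ell$ unexplained tests before it draws a negative one. This has probability at most $(1-z)^\ell$, which is $2^{-w\psi(z)}$ at $\ell=w/(2z)$. So each test containing the defective supplies $\psi(z)$ bits of evidence.

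We give the defectives found at stage $z$ just enough tests to supply the evidence they need. As $z$ rises from $1/2$ to $1$, each test receives $dz/z$ such defectives on average. By \eqref{eq:int}, it supplies one bit in total. For exact recovery we must also keep every weight above $\log_2K$, so that no defective is masked by the others. This is the source of the minimum in the definition of $\Psi$.

\section{Conclusions and further work}

The greedy rule attains the counting bound once the design makes it meet the defectives in a suitable order. With a fixed discount on the tests and a final pruning, it attains the nonadaptive capacity at every sparsity. We leave three questions.
\begin{enumerate}
\item We have not determined $R^*_{\SCOMP}(\beta)$ or $R^*_{\PSCOMP}(\beta)$ for $1/2<\beta<1$. Is discounting needed to reach capacity there?
\item Our results are asymptotic and we report no simulations. How much do unequal column weights help at practical sizes?
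\item Is there an equally simple rule that attains the optimal rates when the tests are noisy?
\end{enumerate}

\appendix

\section{Proofs: bounds on error probability}\label{ap:error}

\subsection{A general bound for \GREEDY}

Fix a profile, and give all tests of block $a$ the same constant weight $g_a>0$. For a vector $f=(f_1,\dots,f_J)$, put
\[
s_a(f)=\sum_jf_j\nu_{ja},\qquad m_j(f)=\sum_a\omega_{ja}\,g_a\,e^{-s_a(f)}.
\]
We will see that $m_j(f)L$ is the typical score of a defective in layer $j$, once a fraction $f_l$ of the defectives in each layer $l$ has been found.

\begin{definition}
The weighted profile is \emph{$\Lambda$-admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\sum_j\nu_{ja}\le\ln2$ for every block $a$.
\item[(A2)] $m_1(f)>m_2(f)>\dots>m_J(f)$ for every $f\in[0,1]^J$.
\item[(A3)] For each layer $j$ there is $\theta_j>0$ such that
\begin{align}
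1-\exp\Big(-\sum_{l\ge j}\nu_{la}\Big)&\le e^{-\theta_jg_a}\quad\text{for every $a$,}\label{eq:A3a}\\
\theta_j\sum_a\omega_{ja}\,g_a\exp\Big(-\sum_{l\le j}\nu_{la}\Big)&>\Lambda.\label{eq:A3b}
\end{align}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Lambda>\beta$, take a $\Lambda$-admissible profile, and put $\omega=\min_j\omega_j$. Let $\K$ be any fixed set of at most $K$ items, and let $\Khat$ be the output of \GREEDY\ on the layered design.
\begin{enumerate}
\item For every $\delta>0$, with high probability
\[ |\Khat\,\triangle\,\K|\le N^{\delta}\big(N^{1-\Lambda}+KN^{-\omega\ln2}\big). \]
In particular, $|\Khat\,\triangle\,\K|=o(K)$.
\item If $\omega\ln2>1-\beta$, then with high probability pruning $\Khat$ gives $\K$.
\item If $\omega\ln2>1-\beta$ and $\Lambda>1$, then with high probability $\Khat=\K$.
\end{enumerate}
\end{theorem}

The difficulty is that each choice made by the algorithm depends on all the earlier ones. For defectives, we avoid this by proving estimates that hold for all subsets of $\K$ at once. For a nondefective, we compare with a run of the algorithm from which that item has been removed.

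In what follows, implied constants may depend on the profile, the weights, $\beta$, $\Lambda$ and $\delta$. Every $o(1)$ is bounded by a deterministic sequence tending to $0$, uniformly over sets of items and steps of the algorithm.

\subsection{Defective items}

For $S\subseteq\K$, let $U_a(S)$ be the set of tests in block $a$ that contain no member of $S$, and let $U(S)=\bigcup_aU_a(S)$. Thus $Z_a:=U_a(\K)$ is the set of negative tests in block $a$. Put
\[ f_j(S)=\frac{|\{i\in S:j(i)=j\}|}{\pi_jK},\qquad \eta=L^{-1/4}. \]

\begin{lemma}\label{lem:uniform}
With high probability, $f_j(\K)=|\K|/K+o(1)$ for all $j$, and the following hold simultaneously for every $S\subseteq\K$.
\begin{enumerate}
\item For every block $a$, $|U_a(S)|=\big(e^{-s_a(f(S))}+o(1)\big)T_a$.
\item All but at most $\eta K$ items $i\in\K\setminus S$ satisfy
\begin{equation}\label{eq:typical}
\sigma_i(U(S))=\big(m_{j(i)}(f(S))+o(1)\big)L .
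\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about $f_j(\K)$ follows from Chebyshev's inequality, since $K\to\infty$. Condition on layers of the defectives for which it holds, and fix $S$.

The members of $S$ make $n=(s_a(f(S))+o(1))T_a$ draws from block $a$. So $|U_a(S)|$ has mean $T_a(1-1/T_a)^n$, as required for part 1. By Theorem \ref{thm:mcd}, it deviates from its mean by more than $\eta T_a$ with probability at most $2\exp(-\Omega(K\sqrt L))$.

Now condition on the draws of $S$, and suppose that part 1 holds for $S$. The scores $\sigma_i(U(S))$ for $i\in\K\setminus S$ are then independent. An item in layer $j$ has mean score
\[
\sum_ag_a|U_a(S)|\Big(1-(1-1/T_a)^{\lceil\omega_{ja}L\rceil}\Big)=\big(m_j(f(S))+o(1)\big)L,
\]
because $L/T_a\to0$. By Theorem \ref{thm:mcd}, a score deviates from its mean by more than $\eta L$ with probability at most $2\exp(-\Omega(\sqrt L))$. So the probability that more than $\eta K$ scores deviate is at most $2^K\exp(-\Omega(KL^{1/4}))$.

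Both failure probabilities are small enough for a union bound over the at most $2^K$ sets $S$.
\end{proof}

A test is \emph{private} to a defective if it contains that defective and no other. The next lemma is a version of the usual estimate for masked defectives \cite{JAS,CGHL1}.

\begin{lemma}\label{lem:private}
For every $\delta>0$ there is $c>0$ such that, with high probability, at most $KN^{\delta-\omega\ln2}$ defectives have fewer than $cL$ private tests.
\end{lemma}

\begin{proof}
Let $\mathcal E_i$ be the event that $|U_a(\K\setminus\{i\})|\ge(1/2-o(1))T_a$ for all $a$. By (A1) and Lemma \ref{lem:uniform}, the error term can be chosen so that all these events hold together with high probability.

The event $\mathcal E_i$ is independent of the layer and draws of $i$. Given $\mathcal E_i$, each of the at least $\omega L$ draws of $i$ gives a new private test with conditional probability at least $1/2-o(1)$. (The earlier draws of $i$ rule out only $O(L)=o(T_a)$ tests.) By Lemma \ref{lem:bin}, for small enough $c$ the probability of fewer than $cL$ successes is at most $N^{\delta/2-\omega\ln2}$.

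Now apply Markov's inequality to the number of $i$ for which $\mathcal E_i$ holds and there are fewer than $cL$ successes.
\end{proof}

Fix such a constant $c$. We call a defective \emph{exposed} if it has at least $cL$ private tests, and we put
\[ c_0=\tfrac13\min\{c,\omega\}\min_ag_a. \]

\subsection{Nondefective items}

In this subsection we condition on the columns of all the defectives. For a set $E$ of positive tests, write $E_a$ for its part in block $a$, and put $\ell(E)=\max_{i\in\K}\sigma_i(E)$.

\begin{definition}
The set $E$ is \emph{safe} if $\ell(E)\ge c_0L$ and
\begin{equation}\label{eq:safe}
|E_a|\le\big(|E_a|+|Z_a|\big)\exp\Big(-\frac{g_a\Lambda L}{\ell(E)}\Big)\qquad\text{for every $a$.}
\end{equation}
A step of \GREEDY\ is \emph{safe} if the set of unexplained tests at its start is safe. A nondefective item $x$ \emph{threatens} $E$ if it is a possible defective and $\sigma_x(E)\ge\ell(E)$.
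\end{definition}

Every defective is a possible defective. So if \GREEDY\ chooses a nondefective, then that item threatens the current set of unexplained tests.

\begin{lemma}\label{lem:threat}
Fix a decreasing chain of sets of positive tests and a set $W$ of $O(L)$ tests. Let $x$ be a nondefective whose layer and draws are independent of these. Then
\begin{align*}
\pr(x\text{ threatens a safe member of the chain})&\le N^{-\Lambda+o(1)},\\
\pr(x\text{ threatens a safe member of the chain, and }X_x\cap W\ne\emptyset)&\le N^{-\Lambda+o(1)}/K .
\end{align*}
\end{lemma}

\begin{proof}
First take one safe set $E$, and put $\theta=\Lambda L/\ell(E)$, so that $\theta\le\Lambda/c_0$. Define
\[
F(t)=\begin{cases}0&\text{if $t$ is negative,}\\ e^{\theta g_t}&\text{if $t\in E$,}\\ 1&\text{otherwise.}\end{cases}
\]
Condition \eqref{eq:safe} says exactly that the average of $F$ over each block is at most $1$. So the product $\Pi$ of $F$ over the draws of $x$ has mean at most $1$, whatever the layer of $x$.

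If $x$ threatens $E$, then $\Pi\ge e^{\theta\ell(E)}=N^\Lambda$, since repeated draws only increase the product. By Markov's inequality this has probability at most $N^{-\Lambda}$.

Next let $Y$ be the number of draws of $x$ that land in $W$. The function $F$ is bounded, so the average of $F\mathbf 1_W$ over any block is $O(|W|/T_a)=O(1/K)$. Summing over the $O(L)$ draws shows that $Y\Pi$ has mean $O(L/K)$. Hence the probability that $x$ threatens $E$ and meets $W$ is $O(LN^{-\Lambda}/K)$.

Finally, $\ell(E)$ has the form $\sum_ag_an_a$ with nonnegative integers $n_a=O(L)$. It therefore takes only $L^{O(1)}$ values. Among the safe members of the chain with a given value, an item that threatens any one also threatens the largest. A union bound over the values completes the proof.
\end{proof}

\begin{lemma}\label{lem:false}
There is a constant $M$ such that, for every $\delta>0$, the following hold with high probability.
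\begin{enumerate}
\item At most $N^{1-\Lambda+\delta}$ nondefectives are chosen at safe steps.
\item For every defective $i$, the nondefectives chosen before the first unsafe step together cover at most $M$ tests of $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may run \GREEDY\ with its choices restricted to any set of items containing $\K$. The order used to break ties is fixed. So the restricted run agrees with the real run until the real run first chooses an item outside that set.

For part 1, suppose that a nondefective $x$ is chosen at a safe step. Then $x$ threatens a safe member of the chain of unexplained sets in the run without $x$. That chain is independent of the column of $x$. By Lemma \ref{lem:threat}, the expected number of such $x$ is at most $N^{1-\Lambda+o(1)}$, and Markov's inequality applies.

If $\beta=1$ then $\Lambda>1$, so no nondefective is chosen at a safe step and part 2 follows. Suppose now that $\beta<1$, and fix an integer $m>1/(\Lambda-\beta)$.

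Fix a defective $i$ and distinct nondefectives $x_1,\dots,x_m$. Let $R$ consist of $\K$ together with all nondefectives, other than $x_1,\dots,x_m$, whose columns avoid $X_i$. Suppose that $x_1,\dots,x_m$ are, in this order, the first $m$ chosen nondefectives that meet $X_i$, and that all are chosen at safe steps. Then for each $r$, the item $x_r$ meets $X_i$ and threatens a safe member of the chain given by the run restricted to $R\cup\{x_1,\dots,x_{r-1}\}$.

Reveal first the columns of all items other than $x_1,\dots,x_m$, which determine $R$. Then reveal the columns of $x_1,\dots,x_m$ in turn. The $r$th chain is known before the column of $x_r$ is revealed. By Lemma \ref{lem:threat} with $W=X_i$, the event has probability at most $(N^{-\Lambda+o(1)}/K)^m$. A union bound over $i,x_1,\dots,x_m$ gives
\[
KN^m\big(N^{-\Lambda+o(1)}/K\big)^m=KN^{-m(\Lambda-\beta)+o(1)}\to0 .
\]
So with high probability, each $X_i$ meets fewer than $m$ of the nondefectives chosen before the first unsafe step.

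Lastly, a given nondefective shares $m'$ or more tests with a given defective with probability at most $(O(L/K))^{m'}$. Since $K\ge N^{1-\beta}$, this is $o(N^{-2})$ for a large enough constant $m'$. So with high probability no such pair shares $m'$ tests, and part 2 holds with $M=mm'$.
\end{proof}

\subsection{The steps of \GREEDY\ are safe}

The remaining argument is deterministic.

\begin{lemma}\label{lem:safe}
Suppose that $N$ is large and that the conclusions of Lemmas \ref{lem:uniform} and \ref{lem:false} hold. While some exposed defective has not been chosen, \GREEDY\ does not stop, and its next step is safe.
\end{lemma}

\begin{proof}
We use induction on the steps. Suppose that all steps so far have been safe, and that some exposed defective is unchosen. Let $S$ be the set of defectives chosen so far, and let $E$ be the set of unexplained tests. By part 2 of Lemma \ref{lem:false},
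\begin{equation}\label{eq:loss}
\sigma_i(E)\ge\sigma_i(U(S))-O(1)\qquad\text{for all $i\in\K\setminus S$.}
\end{equation}
An unchosen exposed defective has at least $cL-M$ unexplained private tests. So the algorithm has not stopped, and $\ell(E)\ge c_0L$.

It remains to check \eqref{eq:safe}. Since $E_a\subseteq U_a(S)\setminus Z_a$, part 1 of Lemma \ref{lem:uniform} gives
\begin{equation}\label{eq:ratio}
\frac{|E_a|}{|E_a|+|Z_a|}\le1-\frac{|Z_a|}{|U_a(S)|}=1-\exp\big(-s_a(f(\K\setminus S))\big)+o(1).
\end{equation}
If every layer has at most $\eta K$ unchosen defectives, the right-hand side is $o(1)$. The exponential in \eqref{eq:safe} is at least the constant $\exp(-g_a\Lambda/c_0)$, so the step is safe.

Otherwise, let $j$ be the first layer with more than $\eta K$ unchosen defectives, and call it the \emph{leading layer}. At least one of these defectives satisfies \eqref{eq:typical}. So by \eqref{eq:loss},
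\begin{equation}\label{eq:level}
\ell(E)\ge\big(m_j(f(S))-o(1)\big)L .
\end{equation}
A leading layer also existed at every earlier step, and its index never decreases. The analogue of \eqref{eq:level} held at each of those steps.

\medskip
\emph{Claim: only $o(K)$ members of $S$ lie in layers after $j$.}

Call a defective \emph{premature} if, when it was chosen, its layer came after the leading layer. It suffices to count premature defectives.

By (A2) and compactness, there is $\Delta>0$ such that $m_l(f)-m_{l+1}(f)\ge\Delta$ for all $l<J$ and all $f$ in a neighbourhood of $[0,1]^J$. Choose a constant $\xi>0$ such that adding at most $\xi K$ items to a set $S'\subseteq\K$ changes each $m_l(f(S'))$ by at most $\Delta/3$. Split the steps so far into $O(1)$ intervals, in each of which at most $\xi K$ defectives were chosen.

Consider one interval, and let $S_0$ be the set of defectives chosen before it. Let $i$ be a premature defective chosen during the interval. At that moment, let $S'$ be the set of chosen defectives and let $j'<j(i)$ be the leading layer. The score of $i$ was then maximal, and it was at most $\sigma_i(U(S_0))$. So \eqref{eq:level} gives
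\[
\sigma_i(U(S_0))\ge\big(m_{j'}(f(S'))-o(1)\big)L\ge\big(m_{j(i)}(f(S_0))+\Delta/2\big)L .
\]
Thus $i$ is one of the at most $\eta K$ exceptions to \eqref{eq:typical} for the set $S_0$. Summing over the intervals, there are $O(\eta K)$ premature defectives. This proves the claim.

\medskip
By the claim and the definition of $j$,
\[
s_a(f(S))\le\sum_{l\le j}\nu_{la}+o(1),\qquad
s_a(f(\K\setminus S))\le\sum_{l\ge j}\nu_{la}+o(1).
\]
The first inequality, with \eqref{eq:level} and \eqref{eq:A3b}, gives $\theta_j\ell(E)\ge(\Lambda+\kappa)L$ for a constant $\kappa>0$. The second, with \eqref{eq:ratio} and \eqref{eq:A3a}, gives
\[
\frac{|E_a|}{|E_a|+|Z_a|}\le e^{-\theta_jg_a}+o(1)\le\exp\Big(-\frac{\theta_jg_a\Lambda}{\Lambda+\kappa}\Big)\le\exp\Big(-\frac{g_a\Lambda L}{\ell(E)}\Big).
\]
Hence the step is safe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemmas \ref{lem:private} and \ref{lem:false} with $\delta/2$ in place of $\delta$. Let $Q\le KN^{\delta/2-\omega\ln2}$ be the number of defectives that are not exposed.

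By Lemma \ref{lem:safe}, every exposed defective is chosen, and all steps up to that point are safe. At most $N^{1-\Lambda+\delta/2}$ nondefectives are chosen during these steps. Afterwards, each unexplained test contains a defective that is not exposed, so there are only $O(LQ)$ further steps. At most $Q$ defectives are missed. This proves the bound in part 1. For small $\delta$ the bound is $o(K)$, because $\Lambda>\beta$ and $\omega>0$.

If $\omega\ln2>1-\beta$, take $\delta$ small enough that $Q=0$. Then $\K\subseteq\Khat$ and every step is safe. By part 2 of Lemma \ref{lem:false}, each defective has a test containing no other member of $\Khat$. So pruning never discards a defective. It discards every nondefective, because $\K$ is satisfying. This proves part 2.

If also $\Lambda>1$, take $\delta<\Lambda-1$. Then no nondefective is chosen, which proves part 3.
\end{proof}

\section{Proofs: bounds on achievable rates}\label{ap:rates}

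\subsection{\SCOMP\ and \PSCOMP}

Fix $\Lambda>\beta$, $\varphi>0$ and an integer $J$. We use a single block with weight $g=1$, and omit the index $a$. For $j=1,\dots,J$, put $z_j=2^{-(J+1-j)/J}$ and
\[
\omega_j=\Big(1+\frac1{jJ}\Big)\max\Big\{\varphi,\ \frac{2^{1/J}\Lambda}{\psi(z_j)\ln2}\Big\},\qquad
\frac1\tau=\frac{\ln2}J\sum_{j=1}^J\frac1{\omega_j},\qquad
\pi_j=\frac{\tau\ln2}{J\omega_j}.
\]

\begin{lemma}\label{lem:design1}
This profile is $\Lambda$-admissible, and $\omega>\varphi$. As $J\to\infty$, we have $\omega\to\varphi$, and the limiting rate of the design tends to
\begin{equation}\label{eq:rate1}
\frac\beta\Lambda\,\Psi\Big(\frac{\Lambda}{\varphi\ln2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each layer has load $(\ln2)/J$, which gives (A1). Since $\psi$ is increasing, the $\omega_j$ are strictly decreasing. With only one block, this gives (A2).

For (A3), note that
\[
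\exp\Big(-\sum_{l\ge j}\nu_l\Big)=z_j,\qquad \exp\Big(-\sum_{l\le j}\nu_l\Big)=\frac{2^{-1/J}}{2z_j}.
\]
Take $\theta_j=-\ln(1-z_j)$. Then \eqref{eq:A3a} holds with equality. The left-hand side of \eqref{eq:A3b} is $2^{-1/J}\omega_j\psi(z_j)\ln2$, which exceeds $\Lambda$.

As $J\to\infty$ we have $\psi(z_J)\to\infty$, so $\omega=\omega_J\to\varphi$. The points $\ln z_j$ are equally spaced with gap $(\ln2)/J$. So, by convergence of Riemann sums,
\[
\frac1\tau\to\int_{1/2}^1\min\Big\{\frac1\varphi,\ \frac{\psi(z)\ln2}\Lambda\Big\}\frac{dz}z
=\frac{\ln2}{\Lambda}\,\Psi\Big(\frac\Lambda{\varphi\ln2}\Big).
\]
The limiting rate is $\beta/(\tau\ln2)$, which gives \eqref{eq:rate1}.
\end{proof}

To apply Theorem \ref{thm:main} to \SCOMP, we must deal with its initial \DD\ step.

\begin{lemma}\label{lem:dd}
Suppose that $|\K|=K$ and $\omega\ln2<\beta$. On this design, with high probability \DD\ outputs the empty set, so that \SCOMP\ coincides with \GREEDY.
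\end{lemma}

\begin{proof}
By Lemma \ref{lem:uniform}, with high probability a fraction $1/2+o(1)$ of the tests are positive. Condition on the columns of the defectives, and fix a positive test $t$.

Consider the event that a given nondefective lies in layer $J$, draws $t$ first, and draws only positive tests. Its probability is at least
\[
\pi_JT^{-1}\big(1/2-o(1)\big)^{\lceil\omega L\rceil}=N^{-1+\beta-\omega\ln2-o(1)}.
\]
These events are independent for different items. So the probability that none of them occurs is at most $\exp(-N^{\beta-\omega\ln2-o(1)})$.

By a union bound, with high probability every positive test contains a nondefective possible defective. It also contains a defective, so \DD\ declares no item defective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:scomp} and \ref{thm:pscomp}]
In each case we take $\varphi\ln2<\beta$ and $J$ large, so that Lemma \ref{lem:dd} applies.

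For partial recovery, use part 1 of Theorem \ref{thm:main}. As $\Lambda\downarrow\beta$ and $\varphi\downarrow0$, the rate \eqref{eq:rate1} tends to $\Psi(\infty)=1$.

For exact recovery with $\beta>1/2$, we can choose $\varphi$ with $1-\beta<\varphi\ln2<\beta$, and let $\varphi\ln2\downarrow1-\beta$. Part 3 of Theorem \ref{thm:main}, with $\Lambda\downarrow1$, gives the bound $\beta\Psi(1/(1-\beta))$ for \SCOMP. Part 2, with $\Lambda\downarrow\beta$, gives the bound $\Psi(\beta/(1-\beta))$ for \PSCOMP.
\end{proof}

\subsection{\DSCOMP}

Fix $\gamma>1$, $\tau>0$ and positive integers $D$ and $J$. Put
\[
z_d=1-2^{-\gamma^d}\quad(0\le d\le D),\qquad \mu_d=\ln\frac{z_{d+1}}{z_d}\quad(0\le d<D),
\]
and $\mu_d=0$ for all other integers $d$. We use the $B=J+D-1$ blocks $a=2-D,\dots,J$, with
\[
\tau_a=\tau,\qquad g_a=\gamma^{-a},\qquad \pi_j=1/J,\qquad \omega_{ja}=J\tau\mu_{j-a}.
\]
Up to a common factor, these are the weights used by \DSCOMP. The loads are $\nu_{ja}=\mu_{j-a}$. Since $z_0=1/2$, every layer has $\omega_j=J\tau\ln(2z_D)$.

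\begin{lemma}\label{lem:design2}
This profile is $\Lambda$-admissible whenever $\Lambda<J\tau I$, where
\[ I=\frac{\ln2}\gamma\int_{1/2}^{z_D}\psi(z)\,\frac{dz}z . \]
\end{lemma}

\begin{proof}
The total load on a block is at most $\sum_d\mu_d=\ln(2z_D)<\ln2$, which gives (A1).

For (A2), write
\[ \mu_d=\int_{\gamma^d\ln2}^{\gamma^{d+1}\ln2}\frac{x}{e^x-1}\,\frac{dx}x\qquad(0\le d<D). \]
The function $x/(e^x-1)$ is decreasing and less than $1$. Hence $\ln\gamma>\mu_0\ge\mu_1\ge\cdots$.

Take $f\in[0,1]^J$, and set $f_j=0$ for $j\notin\{1,\dots,J\}$. Then $s_a(f)=\sum_{d\geq0}\mu_df_{a+d}$, so
\[
s_a(f)-s_{a+1}(f)=\mu_0f_a+\sum_{d\ge1}(\mu_d-\mu_{d-1})f_{a+d}\le\mu_0<\ln\gamma .
\]
It follows that $g_ae^{-s_a(f)}$ is strictly decreasing in $a$. Therefore
\[ m_j(f)=J\tau\sum_{d=0}^{D-1}\mu_d\,g_{j-d}\,e^{-s_{j-d}(f)} \]
is strictly decreasing in $j$.

For (A3), take $\theta_j=\gamma^j\ln2$, and write $d=j-a$. Then $e^{-\theta_jg_a}=2^{-\gamma^d}$. The left-hand side of \eqref{eq:A3a} is bounded as follows.
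\begin{itemize}
\item If $d<0$, it is at most $1/2\le2^{-\gamma^d}$, by (A1).
\item If $0\le d<D$, it is at most $1-z_d/z_D\le1-z_d=2^{-\gamma^d}$.
\item If $d\ge D$, it is $0$.
\end{itemize}
This proves \eqref{eq:A3a}.

For $0\le d<D$, we have $\sum_{l\le j}\nu_{la}\le\ln(2z_{d+1})$ and $\psi(z_{d+1})=\gamma^{d+1}/(2z_{d+1})$. So the left-hand side of \eqref{eq:A3b} is at least
\[
J\tau\sum_{d=0}^{D-1}\mu_d\,\frac{\gamma^d\ln2}{2z_{d+1}}
=J\tau\,\frac{\ln2}\gamma\sum_{d=0}^{D-1}\psi(z_{d+1})\ln\frac{z_{d+1}}{z_d}\ge J\tau I,
\]
where the last inequality holds because $\psi$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dscomp}]
Let $0<\zeta<1$. By \eqref{eq:int}, we can choose $\gamma$ close to $1$, and then $D$ large, so that both $I$ and $\ln(2z_D)$ are at least $(1-\zeta)\ln2$. Choose $J\ge D/\zeta$. These choices do not depend on $\beta$.

Now define $\tau$ by
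\[ J\tau=\frac1{(1-\zeta)^2}\max\Big\{\frac\beta{\ln2},\ \frac{1-\beta}{\ln^22}\Big\}. \]
Then $J\tau I>\beta$, so by Lemma \ref{lem:design2} the profile is $\Lambda$-admissible for some $\Lambda>\beta$. Also $\omega\ln2=J\tau\ln(2z_D)\ln2>1-\beta$. By part 2 of Theorem \ref{thm:main}, \DSCOMP\ recovers any fixed defective set of size at most $K$ with high probability.

The limiting rate is
\[ \frac{\beta}{(J+D-1)\tau\ln2}\ge\frac{(1-\zeta)^2}{1+\zeta}\,C(\beta), \]
which is at least $(1-\epsilon)C(\beta)$ when $\zeta$ is small enough.
\end{proof}

\section{Proofs: background probability facts}

\begin{theorem}[McDiarmid \cite{mcd}]\label{thm:mcd}
Let $Y$ be a function of $n$ independent random variables, and suppose that changing any one of them changes $Y$ by at most $b$. Then for every $t>0$,
\[ \pr\big(|Y-\mathbb EY|\ge t\big)\le2\exp\Big(-\frac{2t^2}{nb^2}\Big). \]
\end{theorem}

\begin{lemma}\label{lem:bin}
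Suppose that each of $n$ trials succeeds with conditional probability at least $p$, given the earlier trials. For $0<r\le n/2$, the probability of fewer than $r$ successes is at most $2^{nh(r/n)}(1-p)^{n-r}$.
\end{lemma}

\begin{proof}
There are at most $2^{nh(r/n)}$ outcomes with fewer than $r$ successes. Each contains at least $n-r$ failures, so has probability at most $(1-p)^{n-r}$.
\end{proof}

\end{document}
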